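\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,mathtools,lmodern,hyperref}
\usepackage[utf8]{inputenc}
\hypersetup{colorlinks, citecolor=red, linkcolor=blue, urlcolor=blue}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathsf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\one}{\mathbf 1}

\title{The $cd$-index of polyhedral manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

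\begin{document}
\maketitle

\begin{abstract}
We consider closed manifolds decomposed into arbitrary cells, any two of which meet in a common face. We prove that the $cd$-index of such a decomposition, evaluated at $c=1$, has positive coefficients. Hence the barycentric subdivision of every odd-dimensional polyhedral manifold is $\gamma$-positive and satisfies the Charney--Davis inequality strictly. These $\gamma$-numbers were known to be non-negative for spheres and for simplicial manifolds. In odd dimension we also prove that the entire $cd$-index is non-negative if the cells have simplicial boundaries, if the vertex figures are simple, or if the cells are cubes.
\end{abstract}

\section{Introduction}

The numbers of chains in an Eulerian poset, sorted by rank, are recorded without redundancy by its $cd$-index, a polynomial in non-commuting variables $c$ and $d$ \cite{BaKla}. Its coefficients can be negative \cite{Bayer}, and a basic problem is to understand which geometric hypotheses prevent this. For spheres the answer is known. After work of Purtill \cite{Purtill}, Stanley \cite{Stanley} proved non-negativity for polytopes and for simplicial spheres, and Karu \cite{Karu} proved it for all Gorenstein* posets. Setting $c=1$, one deduces that barycentric subdivisions of regular CW-spheres satisfy the inequalities conjectured for flag spheres by Charney and Davis \cite{CD} and by Gal \cite{Gal}. A proof of these conjectures for all flag $\FF_2$-homology spheres was recently given by Choi \cite{Choi}.

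For other manifolds, the known general results assume that the cells are simplices. Novik \cite{Novik} established the non-negativity of some coefficients for odd-dimensional simplicial manifolds. Juhnke, Samper and Venturello \cite{JSV} extended the $cd$-index to semi-Eulerian posets, proved that all its coefficients are non-negative for connected simplicial manifolds, and deduced the inequalities of Charney--Davis and Gal for their barycentric subdivisions in odd dimension. Their proof expresses the $cd$-index through the $h$-vector, which is not possible for general cells. Caster, Guyer and Samper \cite{CGS} obtained positivity under a partitionability hypothesis, and proposed positivity, or good lower bounds, for regular CW-manifolds as a goal.

This article treats \emph{polyhedral manifolds}, by which we mean regular CW-decompositions of closed manifolds in which the intersection of two closed cells is a closed cell or empty. The cells are otherwise arbitrary: they need not be convex polytopes, and they need not be shellable. The face posets of these complexes are semi-Eulerian Buchsbaum lattices, and we work in that generality. Let $\delta_i$ be the number of derangements of $i$ letters, so that $\delta_0,\delta_1,\delta_2,\ldots=1,0,1,2,9,\ldots$, and put
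\[
p_j(x)=\sum_{i=0}^j\binom ji\delta_i\,(2x)^i .
\]
Our main result is the following.

\begin{thmx}[Theorem \ref{thm:main}]\label{thm:A}
Let $P$ be a semi-Eulerian Buchsbaum lattice of rank $n+1\ge3$ over any field, and let $k=\lfloor n/2\rfloor$. There are explicit polynomials $N_0,\dots,N_{k-1}$ with non-negative coefficients such that
\[
\Phi_P(1,x)=p_k(x)+\sum_{j=0}^{k-1}N_j(x)\,p_j(x).
\]
The coefficients of $1,x,\dots,x^k$ in $\Phi_P(1,x)$ are all positive.
\end{thmx}

No assumption is made on the topology of the manifold, and no Betti numbers enter the bound. In odd dimension the theorem is a statement about the barycentric subdivision $\Delta(\overline P)$.

\begin{thmx}[Corollary \ref{cor:gamma}]\label{thm:B}
Let $P$ be an Eulerian Buchsbaum lattice of rank $2k+1\geq 3$, for instance the face lattice of a polyhedral $(2k-1)$-manifold. Then $\gamma_i(\Delta(\overline P))>0$ and $\gamma_i(\Delta(\overline P))\ge4^i\binom ki\delta_i$ for $0\le i\le k$. In particular,
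\[
(-1)^k\sum_{i=0}^{2k}(-1)^ih_i(\Delta(\overline P))\ge 4^k\delta_k .
\]
\end{thmx}

In contrast to the case of spheres, the condition on intersections is essential: a regular CW-decomposition of $\mathbb S^1\times\mathbb S^4$ can have $\gamma_3<0$ (Example \ref{ex:nonlattice}). To prove Theorem \ref{thm:A} we write $\Phi_P(1,x)$ as an alternating sum over the cells of odd codimension, and show that each term dominates the next. This requires the inequality $[ud]\Phi_L\ge[uc^2]\Phi_L$ for the face lattice $L$ of each cell. For polytopes it is a case of Ehrenborg's lifting theorem \cite{Lifting}. We derive it for Gorenstein* lattices by combining Karu's sheaves with the rigidity of triangulated $2$-spheres.

For three classes of non-simplicial manifolds we can control every coefficient separately. Call $P$ \emph{quasi-simplicial} if the boundary of each cell is a simplicial complex, and \emph{cubical} if each cell is a cube. The dual of $P$ is quasi-simplicial exactly when all vertex figures of $P$ are simple.

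\begin{thmx}[Theorem \ref{thm:full}]\label{thm:C}
Let $P$ be an Eulerian Buchsbaum lattice of odd rank over $\FF_2$. If $P$ or its dual is quasi-simplicial or cubical, then all coefficients of $\Phi_P(c,d)$ are non-negative.
\end{thmx}

An even-dimensional polyhedral manifold can have a negative $cd$-coefficient (Example \ref{ex:even}), so the substitution $c=1$ cannot be removed from Theorem \ref{thm:A}. We do not decide whether it can be removed for all odd-dimensional polyhedral manifolds. It can in dimension three, and in dimension five a single coefficient remains open (Remark \ref{rem:five}).

\section{Preliminaries}

We fix notation and state the results that we take from the literature.

All posets are finite and graded, with minimum $\hz$, maximum $\ho$ and rank function $\rk$. Let $P$ have rank $n+1$. We write $f_i$ for the number of elements of rank $i+1$, and $\Delta(\overline P)$ for the order complex of $\overline P=P\setminus\{\hz,\ho\}$. The poset $P$ is \emph{Gorenstein*} over a field $\FF$ if the order complex of each open interval $(\tau,\sigma)$ has the $\FF$-homology of a sphere of dimension $\rk\sigma-\rk\tau-2$. It is \emph{semi-Eulerian Buchsbaum} over $\FF$ if every interval other than $P$ itself is Gorenstein* over $\FF$. If moreover $n$ is even, then $P$ is Eulerian. By the universal coefficient theorem, either property over some field implies the same property over $\RR$. We therefore take $\FF=\RR$ unless another field is named. The face poset of a polyhedral $(n-1)$-manifold, with $\hz$ and $\ho$ added, is a semi-Eulerian Buchsbaum lattice of rank $n+1$ over every field.

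Let $a,b$ be non-commuting variables and put
\[
c=a+b,\qquad d=ab+ba,\qquad e=a-b,\qquad\text{so that}\qquad e^2=c^2-2d .
\]
To a chain in $\overline P$ attach the product $u_1\cdots u_n$, where $u_i=b$ if the chain has an element of rank $i$ and $u_i=e$ otherwise. The sum of these products is the \emph{$ab$-polynomial} $\Psi_P$. By \cite[Section 3]{JSV}, if $P$ is semi-Eulerian with Euler characteristic $\chi(P)=\sum_{i=0}^{n-1}(-1)^if_i$, then
\begin{equation}\label{eq:JSV}
\Phi_P=\Psi_P+\bigl(\chi(\mathbb S^{n-1})-\chi(P)\bigr)e^{n-1}b
\end{equation}
is a polynomial in $c$ and $d$, the \emph{$cd$-index} of $P$. For Eulerian $P$ the correction term is zero, and passing to the dual poset reverses all monomials. We write $[w]\Phi$ for the coefficient of the monomial $w$, and we abbreviate $\Phi_\sigma=\Phi_{[\hz,\sigma]}$. Inequalities between polynomials are always coefficientwise.

If $P$ is Eulerian, the numbers $\gamma_i=\gamma_i(\Delta(\overline P))$ are defined by $\sum_ih_i(\Delta(\overline P))t^i=\sum_i\gamma_it^i(1+t)^{n-2i}$. By \cite[Section 2.3]{Gal},
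\begin{equation}\label{eq:gamma}
\sum_i\gamma_it^i=\Phi_P(1,2t).
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem:count}
Let $L$ be a graded lattice of rank $r\ge1$ in which every interval of length two has four elements. Then $L$ has at least $r$ atoms, at least $r$ coatoms, and at least $\binom r2$ elements of rank two.
\end{lemma}

\begin{proof}
An element of rank at least two covers two distinct elements and is their join. So every element is a join of atoms, and the number of atoms below an element increases strictly along a maximal chain. This proves the first claim, and the second is dual. Applying the first claim to $[v,\ho]$ shows that each atom $v$ has at least $r-1$ covers. Each element of rank two covers exactly two atoms, so the third claim follows.
\end{proof}

We next recall Karu's construction. Let $L$ be a Gorenstein* poset. A \emph{sheaf} $F$ on $L$ consists of finite-dimensional real vector spaces $F_\sigma$ for $\sigma\ne\ho$, together with compatible linear maps $F_\sigma\to F_\tau$, $z\mapsto z|_\tau$, for $\tau\le\sigma$. Fix incidence numbers for the cover relations of $L$, as for a regular CW-complex. For each $\tau$, the restriction maps multiplied by the incidence numbers turn the spaces
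\[
\bigoplus_{\sigma\ge\tau,\ \rk\sigma=i}F_\sigma
\]
into a chain complex. We denote its homology by $H_i(F,\tau)$. The sheaf $F$ is \emph{Cohen--Macaulay of rank $m$} if $F_\sigma=0$ for $\rk\sigma>m$ and $H_i(F,\tau)=0$ for all $\tau$ and all $i\ne m$. If $L$ has rank $r+1$, the constant sheaf is Cohen--Macaulay of rank $r$.

Note that $H_{\rk\tau}(F,\tau)=0$ says that $F_\tau$ is spanned by restrictions from the elements covering $\tau$. In particular, a Cohen--Macaulay sheaf of rank $m$ is generated by its stalks in rank $m$.

\begin{theorem}[{Karu \cite{Karu}; see also \cite{EK,MY}}]\label{thm:karu}
Let $F$ be a Cohen--Macaulay sheaf of rank $m\ge1$ on $L$. The sheaf $\CC F$ obtained by replacing the stalks in rank $m$ by zero is Cohen--Macaulay of rank $m-1$. If $m\ge2$, there is a Cohen--Macaulay sheaf $\DD F$ of rank $m-2$ with
\[
\dim(\DD F)_\tau=\dim H_{m-1}(\CC F,\tau)-\dim(\CC F)_\tau\qquad\text{for all }\tau .
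\]
\end{theorem}

Here $\DD F$ is the kernel of a surjection onto $\CC F$ from its dual sheaf. The other input to Theorem \ref{thm:A} is the generic rigidity of $2$-spheres, which we state in terms of forces.

\begin{theorem}[Gluck \cite{Gluck}]\label{thm:gluck}
Place the vertices $v$ of a simplicial $2$-sphere at generic points $q_v\in\RR^3$. If vectors $\xi_v\in\RR^3$ satisfy $\sum_v\xi_v=0$ and $\sum_vq_v\times\xi_v=0$, then there are real numbers $\lambda_{uv}=\lambda_{vu}$, one for each edge, with $\xi_v=\sum_{u}\lambda_{uv}(q_v-q_u)$ for all $v$.
\end{theorem}

The last result is used only in Section \ref{sec:full}.

\begin{theorem}[{\cite{PP,APP,KX}}]\label{thm:HL}
Let $\Sigma$ be a simplicial $\FF_2$-homology sphere of dimension $s-1$, and let $\KK$ be an infinite field of characteristic two. Let $\theta_1,\dots,\theta_s,\ell$ be generic linear forms in the face ring $\KK[\Sigma]$, and put $A=\KK[\Sigma]/(\theta_1,\dots,\theta_s)$. Then $\ell^{s-2i}\colon A_i\to A_{s-i}$ is bijective for $i\le s/2$. In particular, the $h$-vector of $\Sigma$ is symmetric and unimodal.
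\end{theorem}

\section{The $cd$-index of a weighted poset}\label{sec:weights}

In this section we express the $cd$-index through the $cd$-indices of the cells. We allow the cells to carry weights, so that the same formulas apply to sheaves. The computations are versions of those in \cite{Stanley,Karu,EK,MY}. We include them because we need them for posets that are only semi-Eulerian.

Let $P$ be semi-Eulerian of rank $n+1$, and let $0\le m\le n$. A \emph{weight of rank $m$} is a function $\omega\colon P\to\mathbb Q$ that vanishes on the elements of rank greater than $m$. We write $\one_m$ for the weight equal to $1$ on all elements of rank at most $m$, and $s_i(\omega)$ for the sum of the values of $\omega$ in rank $i$. Put
\[
\Psi^m(\omega)=\omega(\hz)\,e^m+\sum_{1\le\rk\sigma\le m}\omega(\sigma)\,\Phi_\sigma\,b\,e^{m-\rk\sigma}.
\]
Sorting chains by their largest element shows that $\Psi^n(\one_n)=\Psi_P$.

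\begin{definition}
Let $E_{2j}=(c^2-2d)^j$ and $E_{2j+1}=(c^2-2d)^jc$, and let $\Theta_j=\frac12(cE_j-E_{j+1})$. The \emph{$cd$-index} of a weight $\omega$ of rank $m$ is
\begin{equation}\label{eq:cells}
\Phi^m(\omega)=\omega(\hz)\,E_m+\sum_{1\le\rk\sigma\le m}\omega(\sigma)\,\Phi_\sigma\,\Theta_{m-\rk\sigma}.
\end{equation}
\end{definition}

For example,
\begin{equation}\label{eq:theta}
\Theta_0=0,\qquad\Theta_1=d,\qquad\Theta_2=dc-cd,\qquad\Theta_3=c^2d+dc^2-cdc-2d^2 .
\end{equation}

\begin{lemma}\label{lem:proj}
Let $R=\mathbb Q\langle c,d\rangle$. Then $\Phi^m(\omega)$ is the unique element of $R$ with $\Psi^m(\omega)\in\Phi^m(\omega)+Rb$. In particular, $\Phi^n(\one_n)=\Phi_P$.
\end{lemma}

\begin{proof}
Since $e=c-2b$ and $e^2\in R$, we have $e^j\in E_j+Rb$. Hence $be^j=\frac12(ce^j-e^{j+1})\in\Theta_j+Rb$, which gives the asserted membership. The involution exchanging $a$ and $b$ fixes $R$ pointwise. So $g=g'b$ with $g,g'\in R$ implies $g'b=g'a$, and then $g=g'=0$. This proves uniqueness. Finally, the correction term in \eqref{eq:JSV} is zero for even $n$ and lies in $Rb$ for odd $n$.
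\end{proof}

For a weight $\omega$ of rank $m\geq 1$, let $\CC\omega$ be the weight of rank $m-1$ obtained by replacing the values in rank $m$ by zero. For $m\ge2$ put
\[
(\DD\omega)(\tau)=\sum_{\sigma\ge\tau}(-1)^{m-1-\rk\sigma}(\CC\omega)(\sigma)\;-\;(\CC\omega)(\tau).
\]
This is a weight of rank $m-2$.

\begin{lemma}\label{lem:rec}
For $m\ge2$ we have $\Phi^m(\omega)=\Phi^{m-1}(\CC\omega)\,c+\Phi^{m-2}(\DD\omega)\,d$. For $m=1$ the same holds without the second summand.
\end{lemma}

\begin{proof}
The case $m=1$ is immediate from \eqref{eq:cells}. Let $s=m-1\geq 1$. For a weight $\eta$ of rank $s$ put $\eta^\vee(\tau)=\sum_{\sigma\ge\tau}(-1)^{s-\rk\sigma}\eta(\sigma)$. We claim that $\Psi^s(\eta^\vee)$ is obtained from $\Psi^s(\eta)$ by exchanging $a$ and $b$. By linearity we may assume that $\eta$ is the indicator function of an interval $[\hz,\sigma]$. The case $\sigma=\hz$ is clear. Otherwise
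\[
\Psi^s(\eta)=\Phi_\sigma(e+b)e^{s-\rk\sigma}=\Phi_\sigma\,a\,e^{s-\rk\sigma}.
\]
Since $[\hz,\sigma]$ is Eulerian, $\eta^\vee$ is supported at $\sigma$, where it equals $(-1)^{s-\rk\sigma}$. Thus $\Psi^s(\eta^\vee)=\Phi_\sigma\,b\,(-e)^{s-\rk\sigma}$, as claimed.

Write $\Psi^s(\CC\omega)=\Phi'+\Upsilon b$, with $\Phi'=\Phi^s(\CC\omega)$ and $\Upsilon\in R$. By the claim,
\[
\Psi^{m-2}(\DD\omega)\,e=\Psi^s((\CC\omega)^\vee)-\Psi^s(\CC\omega)=\Upsilon e ,
\]
so $\Upsilon=\Psi^{m-2}(\DD\omega)=\Phi^{m-2}(\DD\omega)$. Using $e=c-2b$ and $be=d-cb$, we obtain
\begin{equation}\label{eq:rec}
\Psi^m(\omega)=(\Phi'+\Upsilon b)e+\sum_{\rk\sigma=m}\omega(\sigma)\Phi_\sigma b
=\Phi'c+\Upsilon d+\Bigl(\sum_{\rk\sigma=m}\omega(\sigma)\Phi_\sigma-2\Phi'-\Upsilon c\Bigr)b .
\end{equation}
Now apply Lemma \ref{lem:proj}.
\end{proof}

We identify a sheaf $F$ with the weight $\sigma\mapsto\dim F_\sigma$ in the notation $\Phi^m(F)$ and $s_i(F)$. The following is the form in which we use Karu's theorem.

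\begin{corollary}\label{cor:karu}
Let $L$ be a Gorenstein* poset of rank $r+1$.
\begin{itemize}
\item[(1)] If $F$ is a Cohen--Macaulay sheaf of rank $m$ on $L$, then $\Phi^m(F)\ge0$. In particular, $\Phi_L\ge0$.
\item[(2)] For each monomial $u$ of degree $r-m$ there is a Cohen--Macaulay sheaf $F$ of rank $m$ on $L$ such that $[wu]\Phi_L=[w]\Phi^m(F)$ for all monomials $w$ of degree $m$.
\end{itemize}
\end{corollary}

\begin{proof}
In Theorem \ref{thm:karu} the sheaf $\CC F$ is Cohen--Macaulay, so $\dim H_{m-1}(\CC F,\tau)$ can be computed as an Euler characteristic. Hence the operations $\CC$ and $\DD$ on sheaves induce those on weights. By Lemma \ref{lem:rec} they strip a final letter $c$ or $d$ from a monomial. Both statements follow by iteration, since $\Phi^0(F)=\dim F_{\hz}$.
\end{proof}

\section{Comparing coefficients via rigidity}\label{sec:rigid}

This section concerns a single cell. Its purpose is to prove the following inequality, which is due to Ehrenborg \cite{Lifting} for face lattices of polytopes.

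\begin{theorem}\label{thm:lift}
Let $L$ be a Gorenstein* lattice of rank $r+1\ge3$, and let $u$ be a monomial of degree $r-2$. Then
\[
[du]\Phi_L\ge[c^2u]\Phi_L\qquad\text{and}\qquad[ud]\Phi_L\ge[uc^2]\Phi_L .
\]
\end{theorem}

Corollary \ref{cor:karu} reduces the theorem to two statements about sheaves of rank three and four. We call the elements of rank $1$, $2$ and $3$ in $L$ vertices, edges and polygons. A polygon $\rho$ has $\nu(\rho)\ge3$ vertices, by Lemma \ref{lem:count}.

\begin{lemma}\label{lem:three}
A Cohen--Macaulay sheaf $F$ of rank $3$ on $L$ satisfies $s_1(F)\ge3s_0(F)$.
\end{lemma}

\begin{proof}
Since $F$ is generated in rank three, there are polygons $\rho_i$, not necessarily distinct, and elements $z_i\in F_{\rho_i}$ whose restrictions form a basis of $F_{\hz}$. For each vertex $v$, the elements $z_i|_v$ with $\rho_i>v$ are linearly independent, because their restrictions to $\hz$ are. Hence $s_1(F)\ge\sum_i\nu(\rho_i)\ge3s_0(F)$.
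\end{proof}

In rank four we triangulate the polygons and apply rigidity, as in Kalai's proof of the lower bound inequality for general polytopes \cite{Kalai}. The difference is that the forces now have coefficients in a sheaf.

\begin{proposition}\label{prop:four}
A Cohen--Macaulay sheaf $F$ of rank $4$ on $L$ satisfies
\[
s_2(F)+\sum_{\rk\rho=3}(\nu(\rho)-3)\dim F_\rho\;\ge\;3s_1(F)-6s_0(F).
\]
\end{proposition}

\begin{proof}
Triangulate each polygon $\rho$ using $\nu(\rho)-3$ diagonals. A \emph{bar} is an edge or one of these diagonals. If a bar has endpoints $u$ and $v$, then $u\vee v$ is the edge itself in the first case, and the polygon containing the diagonal in the second. So a bar is determined by its endpoints. Likewise, each triangle is determined by its vertices. For $\sigma$ of rank four, the boundary of $\sigma$ is a closed surface with the real homology of a sphere. The bars with $u\vee v\le\sigma$ are therefore the edges of a simplicial $2$-sphere.

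Choose generic points $q_v\in\RR^3$ for the vertices of $L$. For an arbitrary sheaf $G$ on $L$, let $K(G)$ be the sequence
\[
K_2(G)=\bigoplus_{\text{bars }uv}G_{u\vee v}\ \xrightarrow{\ \partial_2\ }\ K_1(G)=\bigoplus_vG_v\otimes\RR^3\ \xrightarrow{\ \partial_1\ }\ K_0(G)=G_{\hz}\otimes\RR^6 .
\]
Here $\partial_2$ sends $z$ in the summand of the bar $uv$ to $z|_u\otimes(q_u-q_v)+z|_v\otimes(q_v-q_u)$, and $\partial_1$ sends $y\otimes\xi\in G_v\otimes\RR^3$ to $y|_{\hz}\otimes(\xi,\,q_v\times\xi)$. This is a complex because $(q_u-q_v)\times(q_u-q_v)=0$. Moreover, $G\mapsto K(G)$ is an exact functor.

Let $\RR_\sigma$ denote the constant sheaf on $[\hz,\sigma]$, extended by zero. We need two facts.
\begin{itemize}
\item[(i)] If $\rk\sigma=4$, then $H_1(K(\RR_\sigma))=0$. This is Theorem \ref{thm:gluck}.
\item[(ii)] If $\rk\rho=3$, then $H_0(K(\RR_\rho))=0$. Indeed, the vectors $(\xi,q_v\times\xi)$ at three non-collinear points $q_v$ span $\RR^6$.
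\end{itemize}

Put $G=\bigoplus_{\rk\sigma=4}F_\sigma\otimes\RR_\sigma$. Since $F$ is generated in rank four, restriction gives an exact sequence
\[
0\to M\to G\to F\to0 ,
\]
and $M$ vanishes in rank four. For $\tau$ of rank $i\le2$, consider the exact sequence
\[
H_{i+1}(F,\tau)\to H_i(M,\tau)\to H_i(G,\tau).
\]
The left term vanishes because $i+1<4$, and the right term vanishes because $G$ is generated in rank four. Therefore $M$ is generated in rank three, that is, it is a quotient of a direct sum of sheaves $\RR_\rho$ with $\rk\rho=3$. By (ii), $H_0(K(M))=0$. By (i), $H_1(K(G))=0$. The exact sequence
\[
H_1(K(G))\to H_1(K(F))\to H_0(K(M))
\]
now gives $H_1(K(F))=0$. Hence $\dim K_1(F)\le\dim K_2(F)+\dim K_0(F)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The dual of $L$ is again a Gorenstein* lattice, so it suffices to prove the first inequality.

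{\sf Case 1:} $u=1$. Then $\Phi_L=c^2+(f_0-2)d$ with $f_0\ge3$.

{\sf Case 2:} $u=cu'$. Let $F$ be the sheaf of rank three that Corollary \ref{cor:karu}(2) attaches to $u'$, and write $s_i=s_i(F)$. By \eqref{eq:cells} and \eqref{eq:theta},
\[
[du]\Phi_L=[dc]\Phi^3(F)=s_1-2s_0,\qquad[c^2u]\Phi_L=[c^3]\Phi^3(F)=s_0 .
\]
Lemma \ref{lem:three} gives the claim.

{\sf Case 3:} $u=du'$. Now the sheaf $F$ attached to $u'$ has rank four. A polygon has $\Phi_\rho=c^2+(\nu(\rho)-2)d$, so \eqref{eq:cells} and \eqref{eq:theta} give
\begin{align*}
[du]\Phi_L&=[d^2]\Phi^4(F)=4s_0-2s_1+\sum_{\rk\rho=3}(\nu(\rho)-2)\dim F_\rho,\\
[c^2u]\Phi_L&=[c^2d]\Phi^4(F)=-2s_0+s_1-s_2+s_3 .
\end{align*}
The difference is non-negative by Proposition \ref{prop:four}.
\end{proof}

\section{Positivity at $c=1$ for semi-Eulerian Buchsbaum lattices}\label{sec:main}

We now prove Theorems \ref{thm:A} and \ref{thm:B}. Let $\varphi_\sigma(x)$ and $\varphi_P^m(x)$ be the results of substituting $c=1$ and $d=x$ in $\Phi_\sigma$ and $\Phi^m(\one_m)$. Thus $\varphi_P^n=\Phi_P(1,x)$ if $P$ has rank $n+1$. The substitution sends
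\[
E_m\mapsto(1-2x)^{\lfloor m/2\rfloor},\qquad\Theta_{2j}\mapsto0,\qquad\Theta_{2j+1}\mapsto x(1-2x)^j .
\]
So every second rank disappears from \eqref{eq:cells}. With $k=\lfloor m/2\rfloor$ we get
\begin{equation}\label{eq:alt}
\varphi_P^m=\sum_{j=0}^k(1-2x)^jB_j,\qquad\text{where}\quad B_k=1\quad\text{and}\quad B_j=x\sum_{\rk\sigma=m-1-2j}\varphi_\sigma\quad\text{for }j<k .
\end{equation}
Consecutive polynomials $B_j$ will be compared by means of the next lemma.

\begin{lemma}\label{lem:ridges}
If $L$ is a Gorenstein* lattice of rank $r+1\ge3$, then
\[
x\sum_{\rk\tau=r-1}\varphi_\tau\;\le\;3\,\Phi_L(1,x).
\]
\end{lemma}

\begin{proof}
Comparing \eqref{eq:alt} for $m=r$ and for $m=r-2$ shows that
\[
x\sum_{\rk\tau=r-1}\varphi_\tau=\varphi_L^r-\varphi_L^{r-2}+2x\varphi_L^{r-2}.
\]
By Lemma \ref{lem:rec}, $\Phi^{r-2}(\one_{r-2})=\sum_u([uc^2]\Phi_L)\,u$. In particular $\varphi_L^{r-2}\ge0$. By Theorem \ref{thm:lift} and Corollary \ref{cor:karu}(1),
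\[
\Phi^{r-2}(\one_{r-2})\,d\le\sum_u([ud]\Phi_L)\,ud\le\Phi_L .
\]
Hence $x\varphi_L^{r-2}\le\varphi_L^r$, and the lemma follows.
\end{proof}

The derangement numbers satisfy $\delta_i=i\delta_{i-1}+(-1)^i$. Together with $i\binom ji=j\binom{j-1}{i-1}$, this gives
\begin{equation}\label{eq:der}
p_j-2jx\,p_{j-1}=(1-2x)^j\qquad\text{for }j\ge0 ,
\end{equation}
where $p_{-1}=0$. This identity absorbs the signs in \eqref{eq:alt}.

\begin{theorem}\label{thm:main}
Let $P$ be a semi-Eulerian Buchsbaum lattice of rank $n+1$, let $2\le m\le n$, and let $k=\lfloor m/2\rfloor$. With $B_j$ as in \eqref{eq:alt}, put $N_j=B_j-2(j+1)xB_{j+1}$ for $0\le j<k$. Then
\[
\varphi_P^m=p_k+\sum_{j=0}^{k-1}N_j\,p_j\qquad\text{and}\qquad N_j\ge0\quad\text{for all }j .
\]
The coefficients of $1,x,\dots,x^k$ in $\varphi_P^m$ are positive.
\end{theorem}

\begin{proof}
Since $B_k=1$, equations \eqref{eq:der} and \eqref{eq:alt} give
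\[
p_k+\sum_{j=0}^{k-1}N_jp_j=\sum_{j=0}^kB_j\,(p_j-2jx\,p_{j-1})=\varphi_P^m .
\]

Let $0\le j\le k-2$. For $\sigma$ of rank $m-1-2j$, the interval $[\hz,\sigma]$ is a Gorenstein* lattice of rank at least three. Summing Lemma \ref{lem:ridges} over these $\sigma$ yields
\[
3\sum_{\rk\sigma=m-1-2j}\varphi_\sigma\;\ge\;x\sum_{\rk\tau=m-3-2j}\#\{\sigma>\tau:\rk\sigma=\rk\tau+2\}\cdot\varphi_\tau .
\]
Each interval $[\tau,\ho]$ occurring here is an Eulerian lattice of rank at least $2j+4$. By Lemma \ref{lem:count}, it has at least $\binom{2j+4}2$ elements of rank two, and
\[
\binom{2j+4}2=2j^2+7j+6\ge6(j+1).
\]
As $\varphi_\tau\ge0$, we conclude that $3B_j\ge6(j+1)xB_{j+1}$. Thus $N_j\ge0$.

For $j=k-1$, the sum defining $B_j$ runs over the elements of rank one if $m$ is even, and over those of rank two if $m$ is odd. These elements have $\varphi_\sigma=1$, and their number $f$ is at least $n+1$ by Lemma \ref{lem:count}. So $N_{k-1}=(f-2k)x$ is a positive multiple of $x$.

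Finally, $p_k$ has a positive coefficient in every degree $i\le k$ other than $1$, and $N_{k-1}p_{k-1}$ has a positive coefficient in degree $1$.
\end{proof}

Theorem \ref{thm:A} is the case $m=n$. For even $m$, the leading coefficient of $\varphi^m_P$ is a single coefficient of $\Phi_P$, by Lemma \ref{lem:rec}. So we also obtain
\begin{equation}\label{eq:dc}
[d^ic^{n-2i}]\Phi_P\ge2^i\delta_i\qquad\text{for }0\le i\le n/2 .
\end{equation}

\begin{corollary}\label{cor:gamma}
Let $P$ be an Eulerian Buchsbaum lattice of rank $2k+1\ge3$. Then $f_0>2k$, and for $1\le i\le k$,
\[
\gamma_i(\Delta(\overline P))\;\ge\;4^i\binom ki\delta_i+2^{2i-1}\binom{k-1}{i-1}\delta_{i-1}\,(f_0-2k)\;>\;0 .
\]
In particular, the $h$-vector of $\Delta(\overline P)$ is unimodal, and $(-1)^k\sum_i(-1)^ih_i(\Delta(\overline P))=\gamma_k(\Delta(\overline P))\ge4^k\delta_k$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\Phi_P(1,x)\ge p_k+(f_0-2k)x\,p_{k-1}$. Now use \eqref{eq:gamma}.
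\end{proof}

For $k=2$ the last bound reads $\gamma_2\ge16$, with equality for the boundary of the $4$-simplex. The next two examples mark the limits of Theorem \ref{thm:main}.

\begin{example}\label{ex:nonlattice}
Give each of $\mathbb S^1$ and $\mathbb S^4$ the regular CW-structure with two cells in every dimension, and let $P$ be the face poset of the product. It is Eulerian and Buchsbaum, but it is not a lattice. There are four vertices, and the $2$-cells are four digons and four squares. By \eqref{eq:cells}, a $4$-cell $\sigma$ has $[d^2]\Phi_\sigma=4-2f_0(\sigma)+\sum_{\rho<\sigma}(\nu(\rho)-2)$, where $\rho$ runs over $2$-cells. Each $4$-cell has either two vertices and no square, or four vertices and two squares, so this number is always zero. By \eqref{eq:alt},
\[
[d^3]\Phi_P=-8+4f_0-2\sum_{\rho}(\nu(\rho)-2)=-8 .
\]
Thus $\gamma_3(\Delta(\overline P))=-64$.
\end{example}

\begin{example}\label{ex:even}
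Let $S$ be a triangulated closed surface whose graph is the complete graph on $24$ vertices \cite{Ringel}. Its face numbers are $(24,276,184)$, and $\chi(S)=-68$. Let $P$ be the face lattice of the polyhedral $4$-manifold $S\times S^*$, where $S^*$ is the dual decomposition. By Lemma \ref{lem:rec},
\[
[c^3d]\Phi_P=(\DD\one_5)(\hz)=f_4-\chi(P)=24\cdot184-68^2=-208 .
\]
Since $P$ is self-dual, it would not help to place the correction term of \eqref{eq:JSV} on the vertices instead of the facets.
\end{example}

\section{Non-negativity of the $cd$-index for quasi-simplicial and cubical manifolds}\label{sec:full}

A lattice of rank $n+1$ is \emph{quasi-simplicial} if $[\hz,\sigma]$ is Boolean whenever $\rk\sigma\le n-1$. It is \emph{cubical} if $[\hz,\sigma]$ is the face lattice of a cube whenever $\hz<\sigma<\ho$. Our last result is the following.

\begin{theorem}\label{thm:full}
Let $n$ be even, and let $P$ be an Eulerian Buchsbaum lattice of rank $n+1$ over $\FF_2$. If $P$ or its dual is quasi-simplicial or cubical, then $\Phi_P\ge0$.
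\end{theorem}

In the quasi-simplicial case, Lemma \ref{lem:rec} splits $\Phi_P$ into the $cd$-indices of two weights on a simplicial complex. We first give a positivity criterion for such weights. Let $U_m$ denote the $cd$-index of the $m$-dimensional simplex, which has degree $m$.

\begin{lemma}\label{lem:E}
For $m\ge3$ we have $-U_m\le E_m\le U_m$.
\end{lemma}

\begin{proof}
It suffices to show that $[w]U_m\ge2^l$ for every monomial $w$ of degree $m$ with $l$ letters $d$. This holds for $U_3=c^3+2cd+2dc$. By \cite{ER}, $U_{m+1}=U_mc+\partial U_m$, where $\partial$ is the derivation with $\partial c=d$ and $\partial d=cd$. Let $w$ have degree $m+1\ge4$. If $w=uc$, then $[w]U_{m+1}\ge[u]U_m$. If $w=ucdv$, then $[w]U_{m+1}\ge[udv]U_m$. Otherwise $w=d^l$ with $l\ge2$, and $[w]U_{m+1}\ge[cd^{l-1}]U_m+[d^{l-1}c]U_m$. In each case the claim follows by induction.
\end{proof}

We recall Stanley's shelling components \cite{Stanley}. For $0\le i<m$, take the ball formed by $i+1$ facets of an $m$-simplex, and close it to a sphere with one further cell. The polynomials $\check\Phi^m_i$ are defined by requiring that this sphere has $cd$-index $\check\Phi^m_0+\dots+\check\Phi^m_i$. Juhnke, Samper and Venturello introduced
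\[
P^m_j=\sum_{i=j}^{m-1}(-1)^{i-j}\binom mi\check\Phi^m_i
\]
and proved \cite[Theorem 5.2]{JSV} that
\begin{equation}\label{eq:P}
P^m_j\ge0\qquad\text{for }m\ge3\text{ and }2\le j\le m-1 .
\end{equation}

Let $\omega$ be a weight of rank $m$, and assume that $[\hz,\sigma]$ is Boolean whenever $\rk\sigma\le m$. Define numbers $h_i$ and $\hat h_i$ by
\[
\sum_{i=0}^mh_it^i=\sum_\sigma\omega(\sigma)\,t^{\rk\sigma}(1-t)^{m-\rk\sigma},\qquad
\sum_{i=0}^{m-1}\hat h_it^i=\sum_{\rk v=1}\ \sum_{\sigma\ge v}\omega(\sigma)\,t^{\rk\sigma-1}(1-t)^{m-\rk\sigma}.
\]
Thus $\hat h$ is the sum of the weighted $h$-vectors of the vertex links, and $\hat h_0=s_1(\omega)$.

\begin{proposition}\label{prop:crit}
Suppose that $m\ge3$, that $\hat h_i\ge\hat h_0$ for $1\le i\le m-2$, and that $0\le\omega(\hz)\le2\hat h_0/(m+1)$. Then $\Phi^m(\omega)\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:cells}, $\Phi^m(\omega)$ is a linear function of $s_0(\omega),\dots,s_{m-1}(\omega)$, and hence of $h_0,\dots,h_{m-1}$. This function does not depend on the poset. The ball with $i+1$ facets described above has $h$-polynomial $1+t+\dots+t^i$, and adding a cell of rank $m$ does not change \eqref{eq:cells}. Therefore
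\[
\Phi^m(\omega)=\sum_{i=0}^{m-1}h_i\check\Phi^m_i .
\]
Each $\sigma$ has $\rk\sigma$ vertices, which gives the usual relation $\hat h_{j-1}=jh_j+(m-j+1)h_{j-1}$. Solving it for the $h_i$, we find
\[
h_i=\binom mi\Bigl((-1)^i\omega(\hz)+\sum_{j=1}^i(-1)^{i-j}\frac{\hat h_{j-1}}{j\binom mj}\Bigr),
\qquad\text{so}\qquad
\Phi^m(\omega)=\omega(\hz)P^m_0+\sum_{j=1}^{m-1}\frac{\hat h_{j-1}}{j\binom mj}P^m_j .
\]
A weight supported at $\hz$ shows that $P^m_0=E_m$. The boundary of the $m$-simplex has $cd$-index $U_m$ and $\hat h_i=m+1$ for all $i$. Put $\lambda=\hat h_0/(m+1)$, and subtract $\lambda$ times the identity for the simplex. This eliminates $P_1^m$ and leaves
\[
\Phi^m(\omega)=\lambda U_m+(\omega(\hz)-\lambda)E_m+\sum_{j=2}^{m-1}\frac{\hat h_{j-1}-\hat h_0}{j\binom mj}P^m_j .
\]
Since $|\omega(\hz)-\lambda|\le\lambda$, the claim follows from Lemma \ref{lem:E} and \eqref{eq:P}.
\end{proof}

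The hypothesis on $\hat h$ will come from the next lemma. Its proof follows the approach to doubly Cohen--Macaulay complexes in \cite{APP}: the face ring is embedded in a product of Gorenstein rings.

\begin{lemma}\label{lem:heavy}
Let $Q$ be a quasi-simplicial lattice of rank $s+2\geq 4$ that is Gorenstein* over $\FF_2$. Let $\Gamma$ be the simplicial complex formed by its elements of rank at most $s$. Then $h_i(\Gamma)\ge1$ for $0\le i\le s$, and $h_i(\Gamma)\le h_{s-i}(\Gamma)$ for $i\le s/2$.
\end{lemma}

\begin{proof}
Let $\KK$ be an infinite field of characteristic two. The boundary $\partial\sigma$ of a coatom $\sigma$ is a simplicial $\FF_2$-homology sphere of dimension $s-1$. For a face $\rho$ of $\Gamma$, let $\KK[\rho]$ be the polynomial ring on its vertices. Summing restriction maps gives a sequence of $\KK[\Gamma]$-modules
\[
0\to\KK[\Gamma]\to\bigoplus_{\rk\sigma=s+1}\KK[\partial\sigma]\to\bigoplus_{\rk\rho=s}\KK[\rho]\to\dots\to\bigoplus_{\rk\rho=1}\KK[\rho]\to\KK\to0 .
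\]
In the multidegree of a monomial with support $\tau$, this is the augmented cellular complex of the Gorenstein* interval $[\tau,\ho]$, with its top element included. So the sequence is exact.

Let $Z_i$ be the image of the map into $\bigoplus_{\rk\rho=i}\KK[\rho]$. The latter module has depth $i$, so induction on $i$ and the depth lemma show that $Z_i$ has depth at least $i$. In particular, the three terms of
\[
0\to\KK[\Gamma]\to\bigoplus_\sigma\KK[\partial\sigma]\to Z_s\to0
\]
have depth $s$. Generic linear forms $\theta=(\theta_1,\dots,\theta_s)$ are a regular sequence on each of them. It follows that $A=\KK[\Gamma]/(\theta)$ has Hilbert function $h(\Gamma)$ and embeds in $\bigoplus_\sigma\KK[\partial\sigma]/(\theta)$. By Theorem \ref{thm:HL}, the map $\ell^{s-2i}\colon A_i\to A_{s-i}$ is injective for generic $\ell$. Moreover, $A$ surjects onto each $\KK[\partial\sigma]/(\theta)$, which is non-zero in degrees $0,\dots,s$.
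\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
For $n\le2$ the claim is clear. For $n=4$, the coefficients of $dc^2$, $cdc$ and $c^2d$ are $f_0-2$, $f_1-f_0$ and $f_3-2$. These are positive by Lemma \ref{lem:count}, applied to $P$ and its upper intervals, and $[d^2]\Phi_P\ge4$ by \eqref{eq:dc}. So let $n\ge6$. By duality we may assume that $P$ itself is quasi-simplicial or cubical.

{\sf Case 1:} $P$ is quasi-simplicial. By Lemma \ref{lem:rec}, it suffices to check that Proposition \ref{prop:crit} applies to $\one_{n-1}$ and to $\DD\one_n$. Put $s=n-2$. For a vertex $v$, let $\Gamma_v$ be the complex of Lemma \ref{lem:heavy} for $Q=[v,\ho]$, and put $\eta(t)=\sum_i\eta_it^i$ with $\eta_i=\sum_vh_i(\Gamma_v)$.

For $\one_{n-1}$ we have $m=n-1$ and $\hat h_i=\eta_i\ge f_0=\hat h_0$. Also $1\le2f_0/n$, as required.

For $\omega=\DD\one_n$ we have $m=s$. Summing over the subsets $\tau$ of each face $\rho$ gives
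\[
\sum_{\tau\in\Gamma_v}\ \sum_{\tau\subseteq\rho\in\Gamma_v}(-1)^{s-|\rho|}\,t^{|\tau|}(1-t)^{s-|\tau|}=\sum_{\rho\in\Gamma_v}(t-1)^{s-|\rho|}=\sum_ih_i(\Gamma_v)\,t^{s-i}.
\]
By the definition of $\DD$, it follows that $(1-t)\sum_j\hat h_jt^j=t^s\eta(1/t)-\eta(t)$. Hence
\[
\hat h_j=\sum_{i=0}^j(\eta_{s-i}-\eta_i)=\hat h_{s-1-j},
\]
and Lemma \ref{lem:heavy} shows that $\hat h_j\ge\hat h_0$ for $0\le j\le s-1$.

Since $P$ is Eulerian, $\omega(\tau)=\mu_\tau-2$ for $\rk\tau\le s$, where $\mu_\tau$ is the number of coatoms above $\tau$. In particular, $\omega(\hz)=f_{n-1}-2\ge0$. By Lemma \ref{lem:count}, each vertex has $\mu_v\ge n$, and each coatom has at least $n$ vertices. Therefore
\[
\hat h_0=\sum_v(\mu_v-2)\ge\frac{n-2}n\sum_v\mu_v\ge(n-2)f_{n-1}\ge\frac{n-1}2\,\omega(\hz).
\]
This is the remaining hypothesis of Proposition \ref{prop:crit}.

{\sf Case 2:} $P$ is cubical. We use cubical shelling components, as in \cite{EH}. Let $r=n-1$, which is odd. On a cubical poset, $\Phi_\sigma$ depends only on $\rk\sigma$. By \eqref{eq:cells} there is thus a linear map $T$, independent of the poset, with
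\[
\Phi^n(\omega)=\omega(\hz)E_n+T\Bigl(\sum_{i=0}^rs_{i+1}(\omega)\,t^i\Bigr).
\]
Put $M_i=t^i(2+t)^{r-i}$. We claim that
\begin{equation}\label{eq:cube}
T(M_j+M_{j+1})\ge0\qquad\text{for }0\le j<r .
\end{equation}
Regard $[0,1]^r$ as a facet of the $n$-cube. Let $F$ be the constant sheaf on the faces whose relative interiors lie in $(0,1)^j\times(0,1]\times[0,1]^{r-1-j}$, extended by zero. In particular $F_{\hz}=0$. For each face $\tau$ of $[0,1]^r$, the complex computing $H_*(F,\tau)$ is a tensor product with one factor for each coordinate. If $\tau\ne\hz$, each factor is acyclic or concentrated in top degree. If $\tau=\hz$, the factor of $(0,1]$ is acyclic. So $F$ is Cohen--Macaulay of rank $n$. Its face polynomial is $t^j(1+t)(2+t)^{r-1-j}=\frac12(M_j+M_{j+1})$, and Corollary \ref{cor:karu}(1) proves \eqref{eq:cube}.

The vertex links of $P$ are simplicial $\FF_2$-homology spheres of dimension $r-1$. By Theorem \ref{thm:HL}, the sum of their $h$-polynomials is $\sum_{i<r/2}g_i(t^i+\dots+t^{r-i})$, with $g_i\ge0$ and $g_0=f_0$. As an $i$-cube has $2^i$ vertices,
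\[
\sum_{i=0}^rf_it^i=2^{-r}\sum_{i<r/2}g_i\,(M_i+\dots+M_{r-i}).
\]
Each bracket has an even number of terms, so its image under $T$ is non-negative by \eqref{eq:cube}. The boundary of the $n$-cube has face polynomial $2(M_0+\dots+M_r)$. Let $W_n$ be its $cd$-index, and put $\lambda=f_0/2^n$. Keeping only the term $i=0$, we get
\[
\Phi_P\ge E_n+\lambda(W_n-E_n)=\lambda W_n+(1-\lambda)E_n .
\]
A single facet has $2^{n-1}$ vertices, so $\lambda\ge\frac12$ and $|1-\lambda|\le\lambda$. Finally $W_n\ge U_n$, because the simplex minimizes the $cd$-index among polytopes \cite{BE}. Lemma \ref{lem:E} completes the proof.
\end{proof}

\begin{remark}\label{rem:five}
The argument for $n=4$ used no hypothesis on the cells, so every polyhedral $3$-manifold has a non-negative $cd$-index. Now let $P$ be any Eulerian Buchsbaum lattice with $n=6$. The bracket in \eqref{eq:rec} vanishes for $\omega=\one_6$, which gives $2[udc]\Phi_P=\sum_{\rk\sigma=6}[ud]\Phi_\sigma\ge0$. Together with \eqref{eq:dc} and duality, this covers eleven of the thirteen monomials. Next,
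\[
[dc^2d]\Phi_P=\sum_v\mu_v-2f_0-2f_5+4
\]
is positive, because $\sum_v\mu_v\ge6\max\{f_0,f_5\}$. The last coefficient is $[c^2dc^2]\Phi_P=f_0-f_1+f_2-2$. So the first case that we leave open is whether the $2$-skeleton of every polyhedral $5$-manifold has Euler characteristic at least two.
\end{remark}

\end{document}
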